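\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of stochastic invariance\\ in the Volterra Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Abi Jaber and El Euch that the Volterra Heston model restarts from its adjusted forward curve, and that this curve remains admissible. We first show that the family of inequalities defining admissibility is equivalent to the monotonicity of one function, the convolution of the curve with the resolvent of the first kind. For the forward curve, this function is an explicit sum of three non-decreasing terms. The assumptions are the original ones, and invariance is obtained almost surely for all times at once.
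\end{abstract}

\section{Introduction}

In the Volterra Heston model of \cite{ALP}, a price $S$ and its variance $V$ evolve according to
\begin{align}
dS_t &= S_t\sqrt{V_t}\,dB_t, \qquad S_0>0, \label{E:S}\\
V_t &= g_0(t)+\int_0^t K(t-s)\,dZ_s, \qquad Z_t=\int_0^t\big(-\lambda V_s\,ds+\nu\sqrt{V_s}\,dW_s\big). \label{E:V}
\end{align}
Here $\lambda,\nu\ge0$, the Brownian motions $B$ and $W$ have correlation $\rho\in[-1,1]$, and the kernel $K$ and the input curve $g_0$ are deterministic. The leading example is the rough Heston model \cite{ER19}, whose kernel is $t^{\alpha-1}/\Gamma(\alpha)$ with $1/2<\alpha<1$.

Abi Jaber and El Euch \cite{AE} identified a set $\Gc_K$ of admissible input curves for which \eqref{E:V} has a nonnegative solution. Their main result, \cite[Theorem~3.1]{AE}, says that after time $t$ the model follows the same equations with the new input
\begin{equation}\label{E:g}
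g_t(x)=\E\Big[V_{t+x}+\lambda\int_0^xK(x-s)V_{t+s}\,ds\ \Big|\ \Fc_t\Big],\qquad x\ge0,
\end{equation}
and that $g_t\in\Gc_K$ whenever $g_0\in\Gc_K$. The set $\Gc_K$ is defined by one functional inequality for each shift $K(h+\cdot)$ of the kernel. To verify these inequalities, \cite{AE} writes each shifted kernel as the convolution of $K$ with a nonnegative measure and derives a lower bound on the future variance. That bound is then carried through the conditional expectation \eqref{E:g}, where the drift terms have to cancel.

Our purpose is to remove these steps. Let $L$ be the resolvent of the first kind of $K$, and let $\ell$ be its density on $(0,\infty)$, which is non-increasing under the assumptions of \cite{AE}. We show that the inequalities defining $\Gc_K$ hold for a curve $g$ if and only if \emph{$L*g$ is non-decreasing}. On the other hand, $K*L=1$ and Fubini's theorem give
\begin{equation}\label{E:key}
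(L*g_t)(x)=(L*g_0)(t+x)+Z_t-\int_0^t\ell(t+x-s)V_s\,ds.
\end{equation}
Since $V\ge0$, the right-hand side is non-decreasing in $x$, which is the required property. The H\"older regularity of $g_t$ follows, as in \cite{AE}, from a moment bound and Kolmogorov's criterion. We prove these estimates as well, so that only standard theorems of stochastic calculus are quoted.

The closest earlier work is that of El Euch and Rosenbaum \cite[Theorem~2.1]{ER18}. They treat the fractional kernel with inputs given by a time-dependent mean-reversion level, and their formula for the updated level is the $x$-derivative of \eqref{E:key} in that setting. For inputs of the form $V_0+K*\theta$, the sufficiency of our criterion is \cite[Example~2.2(ii)]{AE}. Inverting a stochastic convolution with $L$, and deriving positivity from the monotonicity of $L$, are ideas of \cite{ALP}; see also \cite{Alf}. Joining the past of $V$ to its forward curve in a single path is a device of \cite{VZ}. What we add is the equivalence in Lemma~\ref{L:mono}, which lets one computation cover all of $\Gc_K$ for a general kernel. We have not found this equivalence in the literature: later papers such as \cite{AJ,Hub} work with the original inequalities. A state space described by resolvents of the second kind is constructed in \cite{CT}, and \cite{ABB} relates the two descriptions and gives explicit cones for sums of exponentials.

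Section~\ref{S:adm} characterizes $\Gc_K$, and Section~\ref{S:markov} proves the theorem. Section~\ref{S:app}, which the proof does not need, applies the same idea to the nonnegativity of solutions. Appendix~\ref{A:est} contains the moment and H\"older estimates, and Appendix~\ref{A:conv} collects elementary facts on convolutions.

\medskip
\noindent\textbf{Notations:} We write $\Delta_hf=f(h+\cdot)$ and $(\mu*f)(t)=(f*\mu)(t)=\int_{[0,t]}f(t-s)\,\mu(ds)$. Functions are identified with densities, so that $1*f=\int_0^\cdot f(s)\,ds$. The kernel $K$ is extended by zero to $(-\infty,0)$. The space $\Hc^\beta$ consists of the functions on $\R_+$ that are locally H\"older continuous of every order below $\beta$. The filtration $(\Fc_t)_{t\ge0}$ satisfies the usual conditions, solutions are adapted to it, and $(B,W)$ is a correlated Brownian motion with respect to it.

\section{Admissible input curves}\label{S:adm}

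Throughout, $K$ satisfies the two assumptions of \cite{AE}.
\begin{itemize}
\item[$(H_0)$] $K\in L^2_{\rm loc}(\R_+)$ and, for some $\gamma\in(0,2]$ and all $T>0$,
\[
\int_0^hK(s)^2\,ds+\int_0^T\big(K(s+h)-K(s)\big)^2\,ds=O(h^\gamma),\qquad h\downarrow0.
\]
\item[$(H_1)$] On $(0,\infty)$, the kernel $K\not\equiv0$ is continuous, nonnegative and non-increasing. The locally finite measure $L$ with $K*L\equiv1$, called the resolvent of the first kind, is nonnegative, and $s\mapsto L([s,s+t])$ is non-increasing for each $t\ge0$.
\end{itemize}
The last condition implies that $L=L(\{0\})\delta_0+\ell(s)\,ds$ with $\ell\ge0$ non-increasing, see Appendix~\ref{A:conv}. For $h>0$ and continuous $g$, set
\[
A_hg=\Delta_hg-(\Delta_hK*L)(0)\,g-d(\Delta_hK*L)*g .
\]
The functions $A_hg$ and $L*g$ are continuous, again by Appendix~\ref{A:conv}. The set of admissible input curves of \cite[(2.4)--(2.5)]{AE} is\footnote{The value $h=0$ is also allowed in \cite{AE}. It imposes nothing, because $K*L\equiv1$ gives $A_0g=0$.}
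\[
\Gc_K=\big\{g\in\Hc^{\gamma/2}:\ g(0)\ge0\ \text{ and }\ A_hg\ge0\text{ for all }h>0\big\}.
\]
Integrating $A_hg$ once shows what this condition means.

\begin{lemma}\label{L:mono}
A continuous function $g$ satisfies $A_hg\ge0$ for all $h>0$ if and only if $L*g$ is non-decreasing.
\end{lemma}

\begin{proof}
Let $G=L*g$, so that $1*g=K*G$. The measure $(\Delta_hK*L)(0)\delta_0+d(\Delta_hK*L)$ has distribution function $\Delta_hK*L$. By Fubini's theorem, its convolution with $g$ has the primitive $\Delta_hK*L*g=\Delta_hK*G$. A primitive of $A_hg$ is therefore
\[
t\longmapsto (K*G)(t+h)-(\Delta_hK*G)(t)=\int_0^hK(h-s)\,G(t+s)\,ds .
\]
That is, for $0\le a<b$,
\[
\int_a^bA_hg(t)\,dt=\int_0^hK(h-s)\big(G(b+s)-G(a+s)\big)\,ds .
\]
If $G$ is non-decreasing, all these integrals are nonnegative, so $A_hg\ge0$. Conversely, if $A_hg\ge0$ for all $h>0$, divide by $\int_0^hK(s)\,ds>0$ and let $h\downarrow0$. As $K\ge0$ and $G$ is continuous, we obtain $G(b)-G(a)\ge0$.
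\end{proof}

\begin{example}
Both classes in \cite[Example~2.2]{AE} visibly meet the criterion. If $g$ is nonnegative and non-decreasing, then so is $L*g$. If $g=V_0+K*\theta$ with $V_0\ge0$ and $\theta\in L^2_{\rm loc}(\R_+)$, then $L*g$ is the distribution function of $V_0L(ds)+\theta(s)\,ds$. The nonnegativity of this measure is thus necessary as well as sufficient.
\end{example}

\section{Markovian structure}\label{S:markov}

We now prove \cite[Theorem~3.1]{AE}. The argument applies to any solution, so uniqueness plays no role.

\begin{theorem}\label{T:main}
Assume $(H_0)$--$(H_1)$. Let $g_0\in\Gc_K$, and let $(S,V)$ be an $\R_+^2$-valued continuous weak solution of \eqref{E:S}--\eqref{E:V}. Then \eqref{E:g} is well defined and has a version continuous in $(t,x)$, with the following properties.
\begin{enumerate}[(i)]
\item For each $t\ge0$, the pair $(S^t,V^t)=(S_{t+\cdot},V_{t+\cdot})$ solves
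\begin{align*}
dS^t_x&=S^t_x\sqrt{V^t_x}\,dB^t_x,\qquad S^t_0=S_t,\\
V^t_x&=g_t(x)+\int_0^xK(x-s)\big(-\lambda V^t_s\,ds+\nu\sqrt{V^t_s}\,dW^t_s\big),
\end{align*}
where $(B^t,W^t)=(B_{t+\cdot}-B_t,W_{t+\cdot}-W_t)$ is a pair of Brownian motions with correlation $\rho$, independent of $\Fc_t$.
\item Almost surely, $g_t\in\Gc_K$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Stop the driving process $Z$ at time $t$, that is, set
\[
Y_t(u)=g_0(u)+\int_0^tK(u-s)\,dZ_s,\qquad t,u\ge0 .
\]
By Lemma~\ref{L:est} and $g_0\in\Hc^{\gamma/2}$, we may take $Y$ locally H\"older continuous in $(t,u)$ of every order below $\gamma/2$. By \eqref{E:V} and continuity, almost surely $Y_t(u)=V_u$ for all $u\le t$.

\smallskip
(i) The claims on $B^t$, $W^t$ and $S^t$ follow from the independence and stationarity of Brownian increments and a shift of time in \eqref{E:S}. Splitting the integral in \eqref{E:V} at $t$ gives
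\[
V^t_x+\lambda\int_0^xK(x-s)V^t_s\,ds=Y_t(t+x)+\nu\int_0^xK(x-s)\sqrt{V^t_s}\,dW^t_s .
\]
By the moment bound in Lemma~\ref{L:est}, all terms are square integrable and the It\^o integral has zero mean given $\Fc_t$. Since $Y_t(t+x)$ is $\Fc_t$-measurable, $g_t=\Delta_tY_t$ is a version of \eqref{E:g}, and the display is the equation claimed for $V^t$.

\smallskip
(ii) From $g_t=\Delta_tY_t$ we get $g_t\in\Hc^{\gamma/2}$ and $g_t(0)=V_t\ge0$. By Lemma~\ref{L:mono}, it remains to show that $L*g_t$ is non-decreasing. Since $K*L\equiv1$, we have $\int_{[0,u]}K(u-r-s)\,L(dr)=\one_{\{s<u\}}$ for almost every $s\ge0$. The stochastic Fubini theorem \eqref{E:fubini} therefore gives
\begin{equation}\label{E:inv}
(L*Y_t)(u)=(L*g_0)(u)+Z_{t\wedge u}.
\end{equation}
Both sides are continuous in $(t,u)$, so this holds for all $t,u$ outside a single null set. Next, for any continuous $y$, cutting $[0,t+x]$ into $[0,x]$ and $(x,t+x]$ yields
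\begin{equation}\label{E:cut}
(L*\Delta_ty)(x)=(L*y)(t+x)-\int_0^t\ell(t+x-s)\,y(s)\,ds .
\end{equation}
Take $y=Y_t$, which equals $V$ on $[0,t]$, and use \eqref{E:inv}:
\[
(L*g_t)(x)=(L*g_0)(t+x)+Z_t-\int_0^t\ell(t+x-s)V_s\,ds .
\]
The first term is non-decreasing in $x$ by Lemma~\ref{L:mono}, and the second is constant. The integral is non-increasing in $x$, because $\ell$ is non-increasing and $V\ge0$. Hence $g_t\in\Gc_K$.
\end{proof}

\begin{remark}
The null set in (ii) does not depend on $t$. Consequently $g_\tau\in\Gc_K$ almost surely for every finite random time $\tau$.
\end{remark}

\section{Application: nonnegativity of solutions}\label{S:app}

The nonnegativity of $V$ is part of the setting of Theorem~\ref{T:main}, but it too can be read from \eqref{E:cut}. We follow the first-exit argument of \cite{ALP} and \cite[Theorem~A.2]{AE}. There the coefficients are perturbed in order to construct one nonnegative solution. Here we perturb the path, and the conclusion holds for every solution.

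\begin{theorem}
Assume $(H_0)$--$(H_1)$ and let $g_0\in\Gc_K$. Let $b,\sigma:\R\to\R$ be continuous, with $b(x)\ge0$ and $\sigma(x)=0$ for $x<0$. Then every continuous solution of
\[
X_t=g_0(t)+\int_0^tK(t-s)\big(b(X_s)\,ds+\sigma(X_s)\,dW_s\big)
\]
is almost surely nonnegative. This applies in particular to $b(x)=-\lambda x$ and $\sigma(x)=\nu\sqrt{x^+}$.
\end{theorem}

\begin{proof}
As in \eqref{E:inv}, $L*X=L*g_0+\int_0^\cdot(b(X_s)\,ds+\sigma(X_s)\,dW_s)$. Almost surely, the It\^o integral is constant on every interval where $X<0$: use its local character for rational endpoints, and then continuity. By Lemma~\ref{L:mono}, $L*X$ is non-decreasing on such intervals. So is $L*y=L*X+\varepsilon L([0,\cdot])$, where $y=X+\varepsilon$ and $\varepsilon>0$.

Suppose that $\tau=\inf\{t\ge0:y(t)<0\}$ is finite. Since $y(0)>0$, we have $y\ge0$ on $[0,\tau]$ and $y(\tau)=0$. Thus $X<0$ on $[\tau,\tau+\delta]$ for some $\delta>0$. By \eqref{E:cut}, the function $G=L*\Delta_\tau y$ is non-decreasing on $[0,\delta]$, and $G(0)=0$. Hence $1*\Delta_\tau y=K*G$ is non-decreasing on $[0,\delta]$, so $y\ge0$ on $[\tau,\tau+\delta]$. This contradicts the definition of $\tau$. Therefore $X\ge-\varepsilon$ for every $\varepsilon>0$.
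\end{proof}

\appendix

\section{Moment and H\"older estimates}\label{A:est}

Estimates of the following kind are standard, see \cite{ALP}. For \eqref{E:V}, the sign of the drift and the square root make a Gronwall argument unnecessary.

\begin{lemma}\label{L:est}
In the setting of Theorem~\ref{T:main}, $\sup_{t\le T}\E[V_t^p]<\infty$ for all $T>0$ and $p\ge2$. Moreover, $M_t(u)=\int_0^tK(u-s)\,dZ_s$ has a version that is locally H\"older continuous in $(t,u)\in\R_+^2$ of every order below $\gamma/2$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. The constants $C$ depend only on $p$, $T$ and the data of \eqref{E:V}. For $\phi\in L^2(0,T)$ and a progressive process $H\ge0$ with bounded paths on $[0,T]$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{E:bdg}
\Big\|\int_0^T\phi(s)\sqrt{H_s}\,dW_s\Big\|_p^2\le C\,\Big\|\int_0^T\phi(s)^2H_s\,ds\Big\|_{p/2}\le C\,\|\phi\|_{L^2}^2\,\sup_{s\le T}\|H_s\|_p .
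\end{equation}
Let $\tau_n=\inf\{t:V_t\ge n\}$, $H^n_t=V_t\one_{\{t<\tau_n\}}$ and $m_n=\sup_{t\le T}\|H^n_t\|_p\le n$. The drift in \eqref{E:V} is nonpositive, so
\[
0\le H^n_t\le|g_0(t)|+\nu\,\Big|\int_0^tK(t-s)\sqrt{H^n_s}\,dW_s\Big| .
\]
By \eqref{E:bdg}, $m_n\le C(1+\sqrt{m_n})$. Thus $(m_n)$ is bounded, and Fatou's lemma gives the moment bound.

Now \eqref{E:bdg} with $H=V$, and the Minkowski and Cauchy--Schwarz inequalities for the drift, give $\|\int_0^T\phi\,dZ\|_p\le C\|\phi\|_{L^2}$. For $h>0$ and all arguments in $[0,T]$, it follows that
\begin{align*}
\|M_t(u+h)-M_t(u)\|_p^2&\le C\int_0^hK(s)^2\,ds+C\int_0^T\big(K(s+h)-K(s)\big)^2\,ds,\\
\|M_{t+h}(u)-M_t(u)\|_p^2&\le C\int_t^{t+h}K(u-s)^2\,ds\le C\int_0^hK(s)^2\,ds,
\end{align*}
where the last step uses that $K^2$ is non-increasing on $(0,\infty)$. Both bounds are at most $Ch^\gamma$ by $(H_0)$. For $p>4/\gamma$, Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} then provides a version on $[0,T]^2$ that is H\"older continuous of every order below $\gamma/2-2/p$. Let $p$ and $T$ tend to infinity.
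\end{proof}

\section{Reminder on convolutions and resolvents}\label{A:conv}

\emph{The density of $L$.} Taking $t=0$ in $(H_1)$ shows that $s\mapsto L(\{s\})$ is non-increasing. Being locally finite, $L$ thus has no atom in $(0,\infty)$. The function $s\mapsto L([0,s])$ is then continuous on $\R_+$ with non-increasing increments, hence concave. Its right derivative is the non-increasing density $\ell$.

\medskip
\noindent\emph{Continuity.} Let $\mu$ be a measure of locally bounded variation with no atom in $(0,\infty)$. If $f$ is continuous, then so is $\mu*f$, by dominated convergence. The same holds for joint continuity when $f$ depends on a parameter. This applies to $\mu=L$. It also applies to $\mu=d(\Delta_hK*L)$ for $h>0$, because
\[
\Delta_hK*L=K(h)\,L([0,\cdot])-\big(K(h)-\Delta_hK\big)*L
\]
is a difference of two continuous non-decreasing functions.

\medskip
\noindent\emph{The stochastic Fubini theorem.} We use the following special case of \cite[Theorem~2.2]{Ver}. Let $dZ_s=b_s\,ds+\sigma_s\,dW_s$ with $b,\sigma$ continuous and adapted. Let $\mu$ be a finite measure on $\R_+$, and let $\phi$ be a Borel function with $\sup_r\int_0^t\phi(r,s)^2\,ds<\infty$. Then, for a measurable version of the inner integral on the left,
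\begin{equation}\label{E:fubini}
\int\Big(\int_0^t\phi(r,s)\,dZ_s\Big)\mu(dr)=\int_0^t\Big(\int\phi(r,s)\,\mu(dr)\Big)dZ_s\qquad\text{a.s.}
\end{equation}
In \eqref{E:inv}, $\mu$ is the restriction of $L$ to $[0,u]$ and $\phi(r,s)=K(u-r-s)$, so the supremum is at most $\int_0^uK(s)^2\,ds$.

\end{document}
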